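\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\de}{\partial}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Hardy-Sobolev inequality with singularity a submanifold]
{Hardy-Sobolev inequality with singularity a submanifold: curvature always lowers the best constant}
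\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a smooth, properly embedded $k$-dimensional submanifold of $\R^N$, $1\le k\le N-2$, let $\rho_\G$ be the distance to $\G$, and let $\s\in(0,2)$. We prove that the best constant in the critical Hardy-Sobolev inequality with weight $\rho_\G^{-\s}$ is strictly smaller than that of a $k$-plane, unless $\G$ is a $k$-plane. As a consequence, the inequality has an extremal for every compact $\G$. For $N\ge5$ the same holds in every bounded domain $\Omega\supset\G$, so that
$$
-\Delta u=\rho_\G^{-\s}u^{2^*_\s-1},\qquad u\in H^1_0(\Omega),
$$
always has a positive ground state. In dimension three the proof rests on a positive mass theorem for space curves.
\end{abstract}
\maketitle

\section{Introduction}

Let $N\ge3$, $1\le k\le N-2$ and $\s\in(0,2)$. Put $p=2^*_\s:=\frac{2(N-\s)}{N-2}$ and write $x=(t,z)\in\R^k\times\R^{N-k}$. The cylindrical Hardy-Sobolev inequality reads
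\begin{equation}\label{HS}
\int_{\R^N}|\n u|^2dx\ge S\Big(\int_{\R^N}|z|^{-\s}|u|^pdx\Big)^{2/p},\qquad u\in\cD^{1,2}(\R^N),
\end{equation}
where $S=S_{N,k,\s}>0$ is the best constant. Badiale and Tarantello \cite{BT} showed that $S$ is attained. The extremals are cylindrically symmetric \cite{FMS} and have a further hyperbolic symmetry \cite{MS,CFMS}. They are known explicitly only for $\s=1$.

Now let $\G\subset\R^N$ be a nonempty smooth $k$-dimensional submanifold without boundary, which is closed as a subset of $\R^N$, and let $\rho_\G=\operatorname{dist}(\cdot,\G)$. We denote by $\mu(\G)\ge0$ the best constant in \eqref{HS} when $|z|$ is replaced by $\rho_\G$. If $\G$ lies in a bounded domain $\Omega$, we also consider
$$
\mu_h(\Omega,\G):=\inf_{u\in H^1_0(\Omega)\setminus\{0\}}
\frac{\int_\Omega(|\n u|^2+hu^2)\,dy}{\big(\int_\Omega\rho_\G^{-\s}|u|^pdy\big)^{2/p}}.
$$
Here $h$ is bounded and continuous, and $-\Delta+h$ is assumed to be coercive on $H^1_0(\Omega)$. For compact $\G$, minimizing sequences are compact below the level $S$. As in the Yamabe problem, the question is therefore whether the infimum is strictly smaller than $S$.

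Fall and Thiam \cite{FT} asked how the answer depends on the geometry of $\G$. For a closed curve with curvature $\kappa$ and $N\ge4$, they found a minimizer when $h(y_0)<-C|\kappa(y_0)|^2$ at some $y_0\in\G$, with $C>0$. For $N=3$ they found one when the regular part of the Green function of $-\Delta+h$ is positive at some point of $\G$. For $k\ge2$, Thiam \cite{T} gave the condition $C_1|H|^2+C_2R_\G+h<0$ at some point, where $H$ is the mean curvature vector, $R_\G$ is the scalar curvature and $C_1,C_2>0$. For curves, and whenever $R_\G\ge0$, all these conditions require $h$ to be negative somewhere. In the local ones, curvature appears as an obstacle which the potential has to overcome.

We prove that curvature acts in the opposite direction, in every dimension and codimension considered above and for every $\s$.

\begin{theorem}\label{th1}
Let $N\ge3$, $1\le k\le N-2$ and $\s\in(0,2)$. If $\G$ is not an affine $k$-plane, then
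$$
\mu(\G)<S_{N,k,\s}.
$$
If $\G$ is compact, then $\mu(\G)$ is positive and is attained by a positive function in $\cD^{1,2}(\R^N)$.
\end{theorem}

Our second result concerns bounded domains. Let $A$ be the second fundamental form of $\G$. It was predicted in \cite{FT} that the norm of $A$ would be decisive when $k\ge2$. For $N\ge5$ we obtain a criterion in terms of $|A|$ alone, with the favourable sign.

\begin{theorem}\label{th2}
Let $N\ge4$, $1\le k\le N-2$ and $\s\in(0,2)$, and let $\Omega$, $\G$, $h$ be as above. For $N\ge5$ there is a constant $C_{N,k,\s}>0$ for which the following holds. If, at some $y_0\in\G$,
$$
h(y_0)<C_{N,k,\s}|A(y_0)|^2\quad\text{when }N\ge5,\qquad\qquad h(y_0)<0\quad\text{when }N=4,
$$
then $\mu_h(\Omega,\G)<S_{N,k,\s}$, and $\mu_h(\Omega,\G)$ has a positive minimizer.
\end{theorem}

A compact submanifold has a point where $A\neq0$. Taking $h=0$ in Theorem \ref{th2}, we obtain the following.

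\begin{corollary}\label{cor1}
Let $N\ge5$. For every bounded domain $\Omega$ and every compact $\G\subset\Omega$ as above, the equation $-\Delta u=\rho_\G^{-\s}u^{p-1}$ has a positive least energy solution in $H^1_0(\Omega)$.
\end{corollary}

This contrasts with the unweighted problem \cite{BN} and with the case where $\G$ is an interior point \cite{GY}. There, for $h=0$, no bounded domain carries a minimizer. For $N=3,4$, Theorem \ref{th1} and Proposition \ref{prop:ex} give the conclusion of Corollary \ref{cor1} as soon as $\Omega$ contains a sufficiently large ball around $\G$. We do not treat $h=0$ in arbitrary domains in these two dimensions, and we do not claim that our constant $C_{N,k,\s}$ is optimal.

Curvature first entered Hardy-Sobolev problems through singularities at a boundary point, where the sign of the mean curvature matters; see \cite{GK,GR}. Conditions of the type in \cite{FT,T} have since been obtained for equations with two critical exponents \cite{TD,DT}. Theorem \ref{th1} is closer in form to the theorem of Aubin \cite{A} and Schoen \cite{S}, which singles out the round sphere by its Yamabe constant. It also recalls the bound states of bent waveguides \cite{DE}. In that linear theory the effective potential is $-K/4$, where
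\begin{equation}\label{K}
K:=2|A|^2-|H|^2=2|\mathring A|^2-\tfrac{k-2}{k}|H|^2 ,
\end{equation}
$H=\tr A$, and $\mathring A$ is the trace-free part of $A$. This potential is repulsive for spheres of dimension $k\ge3$; see \cite{HLT}. The invariant $K$ appears below as well, but in our problem the repulsion can always be overcome.

The proofs use test functions. We write the flat extremal $w$ as a function of $|x|$ and $|z|$, and replace these by the distances to $y_0$ and to $\G$. The energy of the resulting function is governed by a volume expansion, given in Section \ref{s:geo}. Its second order term is a multiple of $K$. Since $w$ is not explicit, the sign of the coefficient is not evident, and we obtain it in Section \ref{s:pre} from a two-sided differential inequality for the profile of $w$. In Section \ref{s:high} we add a first order correction which outweighs the term $|H|^2$ in \eqref{K}. Corrections of this kind are familiar from the Yamabe problem \cite{M,B}.

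For $N=3$ and $\s>1$, the leading term is a renormalized integral of $\rho_\G^{-\s}$, which depends on the whole curve. In Section \ref{s:three} we prove that it is positive unless $\G$ is a line. The proof starts by inverting at $y_0$, as Freedman, He and Wang \cite{FHW} did for the M\"obius energy of knots.

\section{Geometric preliminaries}\label{s:geo}

Throughout the paper,
$$
m=N-k,\quad c=\tfrac{N-2}2,\quad\theta=\tfrac\s2,\quad\tau=|t|,\quad\rho=|z|,\quad\jx=(1+|x|^2)^{1/2},
$$
and $B_R$ is the ball of radius $R$ about the origin. A function of $(\tau,\rho)$ is called \emph{cylindrical}.

We assume that $0\in\G$ and $T_0\G=\R^k\times\{0\}$. The quantities $A$, $H$ and $K$ are evaluated at $0$. For $\nu\in\R^m$, we let $A_\nu$ be the symmetric matrix with $A_\nu t\cdot t=A(t,t)\cdot\nu$. Since $\rho_\G(y)\le|y|$, we can define, for cylindrical $\Phi$,
$$
\Phi^\G(y):=\Phi\Big(\sqrt{|y|^2-\rho_\G(y)^2},\,\rho_\G(y)\Big),\qquad
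\omega_\G(y):=y\cdot\n\rho_\G(y)-\rho_\G(y).
$$
Note that $\Phi^\G=\Phi$ if $\Phi$ is radial, and that $|\omega_\G|\le2|y|$ almost everywhere.

Near $0$, write $\G$ as a graph $\gamma(t)=\big(t,\frac12A(t,t)+O(|t|^3)\big)$. Let $E_1(t),\dots,E_m(t)$ be a smooth orthonormal normal frame which is the standard one at $t=0$, and set $F(t,z)=\gamma(t)+\sum_iz_iE_i(t)$. With $\nu=z/\rho$, we have at the point $F(x)$
\begin{equation}\label{fermi}
\begin{gathered}
\rho_\G=\rho,\qquad\omega_\G=\gamma\cdot\sum_i\nu_iE_i=-\tfrac12A_\nu t\cdot t+O(|t|^3),\\
|F|^2-\rho^2=|\gamma|^2+2\rho\,\omega_\G,\qquad
\Delta\rho_\G=\frac{m-1}{\rho}-H\cdot\nu+O(|x|).
\end{gathered}
\end{equation}
The Jacobian of $F$ equals $\det(I-\rho A_\nu)$ at $t=0$. At $z=0$ it is the volume element of $\G$.

\begin{lemma}\label{lem:vol}
There are $r>0$ and cylindrical functions
$$
D_0=1+\frac K8\Big(\frac{\tau^2}k-\frac{\rho^2}m\Big)+O(|x|^4),\qquad
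D_1=-\frac{K}{4km}\tau^2\rho+O(|x|^5),
$$
such that every cylindrical $\Phi\in L^1(B_r)$ satisfies
$$
\int_{B_r}\Phi^\G dy=\int_{B_r}\Phi D_0\,dx,\qquad
\int_{B_r}\Phi^\G\omega_\G\,dy=\int_{B_r}\Phi D_1\,dx.
$$
\end{lemma}

\begin{proof}
Write $y=F(\varsigma\vartheta,\rho\nu)$ with unit vectors $\vartheta,\nu$, allowing $\varsigma$ and $\rho$ to have either sign. By \eqref{fermi}, $|y|^2-\rho^2=\varsigma^2b$, where $b$ is smooth and equals $1$ at $\varsigma=\rho=0$. We may thus use $\tau=\varsigma\sqrt b$ as a coordinate in place of $\varsigma$. Then
$$
dy=j\,\tau^{k-1}\rho^{m-1}d\tau\,d\rho\,d\vartheta\,d\nu
$$
with $j$ smooth. Let $D_0$ and $D_1$ be the means of $j$ and $j\omega_\G$ over $(\vartheta,\nu)$. The two integral identities follow.

The substitutions $(\tau,\vartheta)\to(-\tau,-\vartheta)$ and $(\rho,\nu)\to(-\rho,-\nu)$ show that $D_0$ is even in both variables, and that the smooth function $D_1/\tau^2$ is even in $\tau$ and odd in $\rho$. So only three Taylor coefficients have to be computed.

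Fix $\rho,\nu$ and let $\tau\to0$. The set $\{t:|F|^2-\rho^2<\tau^2\}$ is asymptotic to the ellipsoid $\{(I-\rho A_\nu)t\cdot t<\tau^2\}$. Hence, with a bar denoting the mean over $\nu$,
$$
D_0(0,\rho)=\overline{\det(I-\rho A_\nu)^{1/2}},\qquad
\lim_{\tau\to0}\frac{D_1}{\tau^2}=-\frac1{2k}\,\overline{\tr\big(A_\nu(I-\rho A_\nu)^{-1}\big)\det(I-\rho A_\nu)^{1/2}}.
$$
We have
$$
\det(I-\rho A_\nu)^{1/2}=1-\tfrac\rho2H\cdot\nu+\tfrac{\rho^2}8\big((H\cdot\nu)^2-2|A_\nu|^2\big)+O(\rho^3).
$$
The two expressions are therefore $1-\frac{K}{8m}\rho^2+O(\rho^4)$ and $-\frac{K}{4km}\rho+O(\rho^3)$.

Finally, the integral of $D_0(|t|,0)$ over $\{|t|<\tau\}$ is the volume of $\G\cap B_\tau$. In the graph coordinates this set is $\{\varsigma<\tau-\frac18|A(\vartheta,\vartheta)|^2\tau^3+O(\tau^4)\}$. The means over $\vartheta$ of $|A(\vartheta,\vartheta)|^2$ and of the volume element are
$$
\frac{2|A|^2+|H|^2}{k(k+2)}\qquad\text{and}\qquad1+\frac{|A|^2}{2k}\varsigma^2+O(\varsigma^3).
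$$
So the ratio of this volume to the flat one is $1+\frac{K}{8(k+2)}\tau^2+O(\tau^3)$, which is the formula of Karp and Pinsky \cite{KP}. It gives $D_0(\tau,0)=1+\frac K{8k}\tau^2+O(\tau^4)$.
\end{proof}

Let $\cW:=\rho^{-\s}\jx^{2\s-2N}$. Since $\s<m$,
\begin{equation}\label{Wsphere}
\int_{\de B_R}\cW\le CR^{\s-N-1}\qquad\text{for }R\ge1.
\end{equation}
From now on we assume that $\cW^\G\in L^1(\R^N)$. This is true if $\G$ is compact. It is also true if $\mu(\G)>0$, as one sees by testing with $\langle y\rangle^{2-N}$. So the assumption costs nothing in the proofs of our theorems. We set $\G_\e=\e^{-1}\G$ and note that $\mu(\G_\e)=\mu(\G)$.

\begin{corollary}\label{cor:vol}
Let $\Phi_0,\Phi_1$ be cylindrical, with $|\Phi_0|+\jx|\Phi_1|\le C\jx^{-\delta}\cW$ for some $\delta\ge0$. Then, as $\e\to0$,
\begin{multline*}
\int_{\R^N}\big(\Phi_0^{\G_\e}+\Phi_1^{\G_\e}\omega_{\G_\e}\big)dy-\int_{\R^N}\Phi_0\,dx\\
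=\frac{K\e^2}8\int_{B_{r/\e}}\Big[(t_1^2-z_1^2)\Phi_0-\frac{2t_1^2z_1^2}\rho\Phi_1\Big]dx+O(\e^{N-\s+\delta}+\e^3).
\end{multline*}
\end{corollary}

\begin{proof}
On $B_{r/\e}$, the densities associated with $\G_\e$ are $D_0(\e x)$ and $\e^{-1}D_1(\e x)$. By symmetry we may replace $\tau^2/k$ by $t_1^2$ and $\rho^2/m$ by $z_1^2$. The remainders contribute at most $C\e^4\int_{B_{r/\e}}\jx^{4-\delta}\cW$, which is of the stated order by \eqref{Wsphere}. After scaling, the integrals outside $B_{r/\e}$ are bounded by
$$
C\e^{N-\s+\delta}\int_{|y|>r}(\rho_\G^{-\s}+\rho^{-\s})|y|^{2\s-2N}dy=O(\e^{N-\s+\delta}).\qedhere
$$
\end{proof}

\section{Preliminary results on the flat ground state}\label{s:pre}

We use the following known facts. Inequality \eqref{HS} has a positive extremal $w$ \cite{BT}, which we normalize so that
\begin{equation}\label{eqw}
-\Delta w=\rho^{-\s}w^{p-1}\quad\text{in }\R^N.
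\end{equation}
It is continuous on $\R^N$ and, after a translation, cylindrical \cite{FMS}. Moreover $\rho^cw$, as a function of $(t,\rho)$ in the upper half-space model of $\mathbb H^{k+1}$, is radial about some point \cite{MS,CFMS}. After a dilation this means that
\begin{equation}\label{hyp}
w=\rho^{-c}v(s),\qquad s:=\frac{1+|x|^2}{2\rho},
\end{equation}
where $s$ is the hyperbolic cosine of the distance to that point and $v$ is smooth and positive on $[1,\infty)$. For $\s=1$ we may take $v$ to be a multiple of $(1+s)^{-c}$ \cite{FMS}.

In terms of $v$, equation \eqref{eqw} becomes
\begin{equation}\label{eqv}
(s^2-1)v''+(k+1)sv'-c(c-k)v+v^{p-1}=0.
\end{equation}
Put $g=s^cv$, so that $w=(2/\jx^2)^cg(s)$. By the continuity of $w$ at the origin, $g$ has a limit $\ell\in(0,\infty)$ at infinity.

\begin{lemma}\label{lem:g}
We have $v'<0$ on $[1,\infty)$, and $g'(s)\sim\frac{\ell^{p-1}}{m-\s}s^{\s-3}$ as $s\to\infty$.
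\end{lemma}

\begin{proof}
The function $\frac12(s^2-1)v'^2-\frac12c(c-k)v^2+\frac1pv^p$ has derivative $-ksv'^2$. Since $v\to0$, it is nonnegative. Hence $v^{p-1}>c(c-k)v$ at $s=1$ and at every zero of $v'$. By \eqref{eqv}, $v'(1)<0$, and $v''<0$ at every zero of $v'$. So $v'$ has no first zero.

With $\varpi=(s^2-1)^{(k+1)/2}s^{-2c}\sim s^{3-m}$, equation \eqref{eqv} gives
$$
(\varpi g')'=\frac{\varpi}{s^2-1}\big(c(c+1)s^{-2}g-s^{\s-2}g^{p-1}\big)\sim-\ell^{p-1}s^{\s-1-m}.
$$
Thus $\varpi g'$ has a finite limit. The limit is zero, because $g$ is bounded and $s^{m-3}$ is not integrable at infinity. We conclude by integrating from $s$ to $\infty$.
\end{proof}

The function
$$
\beta(s):=-\frac{cv}{v'}-s=\frac{s^2g'}{cg-sg'}
$$
measures how far $w$ is from being radial; see \eqref{gradw} below. The signs of all the local terms in our expansions come from the next lemma.

\begin{lemma}\label{lem:beta}
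On $[1,\infty)$ we have $\beta>0$ and
$$
-1\le\frac{s\beta'}\beta\le\theta.
$$
Moreover, $s^{1-\s}\beta$ has a finite positive limit at infinity.
\end{lemma}

\begin{proof}
The last assertion follows from Lemma \ref{lem:g}. Inserting $v'/v=-c/(s+\beta)$ in \eqref{eqv}, we find
\begin{equation}\label{Theta}
\Theta:=\tfrac1c(s+\beta)^2v^{p-2}=\tfrac N2+(m-1)s\beta+(c-k)\beta^2-(s^2-1)\beta'.
\end{equation}
The first expression gives $(s+\beta)\Theta'=(\s+2\beta')\Theta$. Differentiating the second one, we obtain
\begin{equation}\label{eqbeta}
(s^2-1)\beta''+\Big[(k+3)s-\frac{(s^2-1)(N+2\beta')}{s+\beta}\Big]\beta'=(m-1)\beta-\frac{\s\Theta}{s+\beta}.
\end{equation}
Recall that $s+\beta>0$ and $\Theta>0$. If $\beta\le0$ somewhere, then $\beta$ attains a nonpositive minimum on $[1,\infty)$. At that point, even if it is $s=1$, the left side of \eqref{eqbeta} is nonnegative and the right side is negative. Therefore $\beta>0$.

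Let $q=s\beta'/\beta$. By \eqref{eqbeta}, $\frac{s^2-1}sq'=\cR(s,q)$, where
$$
\cR(s,q)=(1-s^{-2})\,q\Big(1-q+\frac{Ns+2q\beta}{s+\beta}\Big)-(k+3)q+m-1-\frac{\s\Theta}{\beta(s+\beta)}.
$$
Here $\beta=\beta(s)$, and $\Theta$ stands for the right side of \eqref{Theta} with $\beta'$ replaced by $q\beta/s$. The function $\cR(1,\cdot)$ is decreasing and vanishes at $q(1)$. Substituting $q=-1$ and $q=\theta$ gives
\begin{align}
s(s+\beta)\cR(s,-1)&=N+2+\s+\big(N+2-\s(c-k)\big)s\beta-\s s^2\Big(m+\frac N{2s\beta}\Big),\label{Rm}\\
\cR(s,\theta)&=(1-\theta)(m-1-\theta)-\frac{\theta(1+\theta)}{s^2}-\frac{\theta N}{s\beta}.\label{Rp}
\end{align}

Suppose that $(s_1,s_2)$ is a component of $\{s>1:q<-1\}$. On it $s\beta$ decreases. Since $s\beta\to\infty$, we have $s_2<\infty$. The sign of $q'$ at the endpoints gives $\cR(s_1,-1)\le0\le\cR(s_2,-1)$; if $s_1=1$, the first inequality follows instead from $q(1)\le-1$. But $N+2-\s(c-k)>0$, so the right side of \eqref{Rm} is strictly decreasing on $[s_1,s_2]$. This is a contradiction. Hence $q\ge-1$, which means that $s\beta$ is nondecreasing.

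It follows that \eqref{Rp} is strictly increasing in $s$. Suppose that $(s_1,s_2)$ is a component of $\{s>1:q>\theta\}$. Then $s_2<\infty$, because $s^{-\theta}\beta\to0$. As before, $\cR(s_1,\theta)\ge0\ge\cR(s_2,\theta)$, which is again a contradiction.
\end{proof}

Set $G=\rho^{-c-1}|v'(s)|$ and $e=\frac12|\n w|^2-\frac1p\rho^{-\s}w^p$. By \eqref{hyp},
\begin{equation}\label{gradw}
\n w=-G\,(x+\beta\n\rho),\qquad cw=G\rho(s+\beta).
\end{equation}
Lemma \ref{lem:g} gives $G=G_0(1+O(s^{\s-2}))$, where $G_0=c\ell(2/\jx^2)^{N/2}$ is radial. We also have $\beta\le Cs^{\s-1}$, $\jx\le2s$ and $\cW=2^\s\jx^{-2N}s^\s$. Consequently,
\begin{equation}\label{est1}
\big|e-\tfrac12G_0^2|x|^2\big|+|G^2-G_0^2|\,|x|^2+\jx G^2\beta+G^2\beta^2\le C\cW.
\end{equation}
From $v''/v'=-(\frac N2+\beta')/(s+\beta)$, $|\n s|\le s/\rho$ and Lemma \ref{lem:beta}, we get
\begin{equation}\label{est2}
\rho|\n G|\le CG,\qquad\rho|\n\beta|\le\beta,\qquad|\de_\tau(G\beta)|\le C\tau\jx^{-2}G\beta.
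\end{equation}
Locally $|\n w|\le C(1+\rho^{1-\s})$. As $m\ge2>\s$, the set $\{\rho=0\}$ produces no boundary term in the integrations by parts below.

We introduce the densities
$$
b_1=G^2\beta\,\frac{t_1^2z_1^2}\rho,\qquad b_2=G^2\beta'\,\frac{t_1^4z_1^2}{\rho^2}.
$$
Since $\tau^2\le2s\rho$, we have $|b_2|\le2b_1\le C|x|^2\cW$. So the integrals $\cB_i=\int_{\R^N}b_i\,dx$ converge absolutely when $N>2+\s$.

\begin{lemma}\label{lem:ball}
For $R\ge1$,
\begin{align}
\int_{B_R}G^2(t_1^4-3t_1^2z_1^2)\,dx&=\int_{B_R}(3b_1-b_2)\,dx+O(R^{2+\s-N}),\label{ball1}\\
\int_{B_R}(t_1^2-z_1^2)\,e\,dx&=\int_{B_R}(b_1-b_2)\,dx+O(R^{2+\s-N}).\label{ball2}
\end{align}
\end{lemma}

\begin{proof}
The rotation field $Z=t_1\de_{z_1}-z_1\de_{t_1}$ satisfies $Z(t_1^3z_1)=t_1^4-3t_1^2z_1^2$. By \eqref{gradw} and the symmetry of second derivatives, $ZG=\frac{z_1}\rho\de_{t_1}(G\beta)$. Hence the left side of \eqref{ball1} equals
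$$
-2\int_{B_R}\frac{t_1^3z_1^2}\rho\,G\,\de_{t_1}(G\beta)\,dx
=-\int_{B_R}\Big(\frac{t_1^3z_1^2}\rho\,\de_{t_1}(G^2\beta)+b_2\Big)dx.
$$
We integrate by parts in $t_1$ and bound the boundary term by \eqref{est1} and \eqref{Wsphere}. This gives \eqref{ball1}.

By \eqref{eqw}, $\de_{t_1}e=\dv(w_{t_1}\n w)$. Multiplying by $\xi=\frac13t_1^3-t_1z_1^2$ and using \eqref{gradw}, we get
$$
\int_{B_R}(t_1^2-z_1^2)e=\int_{B_R}\big[G^2(t_1^4-3t_1^2z_1^2)-2b_1\big]
+\int_{\de B_R}\frac{t_1\xi}R\big[e-G^2(|x|^2+\rho\beta)\big].
$$
By \eqref{est1}, the last bracket is a radial function plus $O(\cW)$. The polynomial $t_1\xi$ has mean zero on spheres. So the boundary term is $O(R^{2+\s-N})$, and \eqref{ball2} follows from \eqref{ball1}.
\end{proof}

\begin{lemma}\label{lem:B}
If $N>2+\s$, then
$$
\cB_1>0,\qquad\cB:=\cB_1+\cB_2>0,\qquad(k-1)\cB_2\le3\theta\cB_1.
$$
\end{lemma}

\begin{proof}
We use the variables $(s,\rho)$, in which $\tau^2=2s\rho-1-\rho^2$. On cylindrical integrands,
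\begin{equation}\label{meas}
G^2dx=C\,v'(s)^2\rho^{-k}\tau^{k-2}\,d\rho\,ds.
\end{equation}
Let
$$
\Psi(s)=\frac1{k+2}\int_0^\infty\rho^{-k}(2s\rho-1-\rho^2)_+^{(k+2)/2}d\rho .
$$
The angular means of $t_1^2$, $t_1^4$ and $z_1^2$ are $\frac{\tau^2}k$, $\frac{3\tau^4}{k(k+2)}$ and $\frac{\rho^2}m$. Therefore
$$
\cB_1=\frac C{km}\int_1^\infty v'^2\beta\,\Psi'\,ds,\qquad
\cB_2=\frac{3C}{km}\int_1^\infty v'^2\beta'\,\Psi\,ds.
$$
The substitutions $\rho\to s\rho$ and $\rho\to\rho/s$ show that $s^{-3}\Psi$ and $s^{1-k}\Psi$ have positive derivative for $s>1$. Thus $s\Psi'>\max(3,k-1)\Psi$. The three inequalities now follow from Lemma \ref{lem:beta}.
\end{proof}

\section{Existence of minimizers in dimension $N\ge4$}\label{s:high}

Let
$$
I_\e(u)=\frac12\int_{\R^N}|\n u|^2dy-\frac1p\int_{\R^N}\rho_{\G_\e}^{-\s}|u|^pdy.
$$
Put $\Lambda=\int|\n w|^2=\int\rho^{-\s}w^p$ and $I_0=(\frac12-\frac1p)\Lambda$, so that $S=\Lambda^{1-2/p}$. If $a$ and $b$ are small and $\iota=\frac a2-\frac bp$, then
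\begin{equation}\label{quot}
\frac{\Lambda+a}{(\Lambda+b)^{2/p}}=S\Big(1+\frac{2\iota}\Lambda+O(\iota^2+b^2)\Big).
\end{equation}
It is therefore enough to expand $I_\e$, together with a rough estimate of the denominator.

Our basic test function is
$$
u_\e:=w^{\G_\e}=\rho_{\G_\e}^{-c}\,v\Big(\frac{1+|y|^2}{2\rho_{\G_\e}}\Big).
$$
It is continuous, comparable to $\langle y\rangle^{2-N}$ uniformly in $\e$, and locally Lipschitz off $\G_\e$. Its gradient is
\begin{equation}\label{gradu}
\n u_\e=-G^{\G_\e}\big(y+\beta^{\G_\e}\n\rho_{\G_\e}\big),
\end{equation}
which is square integrable by \eqref{est1}. Thus $u_\e\in\cD^{1,2}(\R^N)$.

\begin{lemma}\label{lem:exp}
For all $N\ge3$, as $\e\to0$,
$$
I_\e(u_\e)=I_0-\frac{K\e^2}8\int_{B_{r/\e}}(b_1+b_2)\,dx+O(\e^{N-\s}+\e^3),\qquad
\int_{\R^N}\rho_{\G_\e}^{-\s}u_\e^p\,dy=\Lambda+o(\e).
$$
\end{lemma}

\begin{proof}
By \eqref{gradu}, the integrand of $I_\e(u_\e)$ is $e^{\G_\e}+(G^2\beta)^{\G_\e}\omega_{\G_\e}$. The radial function $\frac12G_0^2|x|^2$ gives the same contribution for $\G_\e$ as for the plane. By \eqref{est1}, Corollary \ref{cor:vol} applies to $\Phi_0=e-\frac12G_0^2|x|^2$ and $\Phi_1=G^2\beta$. Since $t_1^2-z_1^2$ has mean zero on spheres, \eqref{ball2} yields the first formula. Corollary \ref{cor:vol} with $\Phi_0=\rho^{-\s}w^p$ and $\Phi_1=0$ yields the second one, with error $O(\e^2|\log\e|+\e^{N-\s})$.
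\end{proof}

In the rest of this section we assume $N>2+\s$. This covers all $N\ge4$, and also $N=3$ with $\s<1$. Lemmas \ref{lem:B} and \ref{lem:exp} suffice at points where $K>0$. For the other points we correct $u_\e$. Let
$$
L=-\Delta-(p-1)\rho^{-\s}w^{p-2},\qquad
\cL(\phi)=\int_{\R^N}\big(|\n\phi|^2-(p-1)\rho^{-\s}w^{p-2}\phi^2\big)dx,
$$
and
\begin{equation}\label{f}
f:=-\frac{z_1}\rho\dv_t(G\beta\,t)=\dv_t\big(t\,w_{z_1}-z_1\n_tw\big).
\end{equation}
For $\phi=z_1\zeta$ with $\zeta$ cylindrical, we define
$$
\cE(\phi):=k(k-2)\cB+4\int_{\R^N}f\phi\,dx+\cL(\phi).
$$
After a rotation in $z$, we may assume that $H\cdot z=|H|z_1$. Let $F_\e(x)=\e^{-1}F(\e x)$.

\begin{lemma}\label{lem:corr}
Let $\phi=z_1\zeta$ be Lipschitz with compact support, with $\zeta$ cylindrical. Put $U_\e=u_\e+\frac{\e|H|}{2k}\,\phi\circ F_\e^{-1}$. Then
$$
I_\e(U_\e)=I_0-\e^2\Big(\frac\cB4|\mathring A|^2-\frac{\cE(\phi)}{8k^2}|H|^2\Big)+o(\e^2),\qquad
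\int_{\R^N}\rho_{\G_\e}^{-\s}|U_\e|^pdy=\Lambda+o(\e).
$$
\end{lemma}

\begin{proof}
Regard $w$ as a function of $|x|^2/2$ and $\rho$. Its $\rho$-derivative is then $-G\beta$, and its mixed derivative is $-\tau^{-1}\de_\tau(G\beta)$. The chain rule and \eqref{eqw} give, in $B_{r/\e}$,
$$
-\Delta u_\e-\rho_{\G_\e}^{-\s}u_\e^{p-1}
=2\omega_{\G_\e}\Big(\frac{\de_\tau(G\beta)}\tau\Big)^{\G_\e}
+\Big(\Delta\rho_{\G_\e}-\frac{m-1}{\rho_{\G_\e}}\Big)(G\beta)^{\G_\e}.
$$
This holds weakly across $\G_\e$, since locally $|\n u_\e|\le C(1+\rho_{\G_\e}^{1-\s})$.

Compose the right side with $F_\e$ and divide it by $\e$. By \eqref{fermi} and \eqref{est2}, the result is bounded by $C\rho^{1-\s}$ on the support of $\phi$. It converges almost everywhere to
$$
-(A_\nu t\cdot t)\,\tau^{-1}\de_\tau(G\beta)-(H\cdot\nu)\,G\beta.
$$
The mean of this limit over the directions of $t$ is $\frac{|H|}kf$.

On the support of $\phi$, the map $F_\e$ tends to the identity in $C^1$, and $u_\e\circ F_\e\to w$ with uniform positive upper and lower bounds. Taylor's formula and dominated convergence give
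$$
I_\e(U_\e)=I_\e(u_\e)+\frac{\e^2|H|^2}{8k^2}\Big(4\int f\phi\,dx+\cL(\phi)\Big)+o(\e^2).
$$
The first assertion now follows from Lemma \ref{lem:exp} and \eqref{K}. The second one follows from Lemma \ref{lem:exp} too, because $\int\rho^{-\s}w^{p-1}\phi\,dx=0$ by oddness.
\end{proof}

\begin{proposition}\label{prop:neg}
There is a function $\phi$ as in Lemma \ref{lem:corr}, depending only on $N,k,\s$, such that $\cE(\phi)<0$.
\end{proposition}

\begin{proof}
All integrals are over $\R^N$. An integration by parts in $t$ gives
\begin{equation}\label{fz}
\int fz_1\zeta=\int\frac{z_1^2}\rho\,G\beta\,\tau\zeta_\tau.
\end{equation}
If $k\le2$, we take for $\zeta$ a small positive multiple of a radially nonincreasing bump function. Then \eqref{fz} is negative, and so is $\cE(z_1\zeta)$.

Let $k\ge3$, so that $N\ge5$. We shall combine the two functions
$$
\phi_0=z_1\zeta_0,\quad\zeta_0=x\cdot\n w+(N-2)w,\qquad\text{and}\qquad\chi=z_1\tau w_\tau .
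$$
By \eqref{gradw} and \eqref{est2}, both are $O(\rho\jx^{2-N})$ and have gradient $O(\jx^{2-N})$. Also $\rho|f|\le Cw$. Since $N\ge5$, all the integrals below converge, and there are no boundary terms at infinity. For the same reason, a radial cut-off at a large radius changes $\cE$ arbitrarily little. So it suffices to find a linear combination of $\phi_0$ and $\chi$ on which $\cE$ is negative.

\medskip\noindent
\textbf{Step 1: two identities.} Let
$$
M=\frac\s p\int z_1^2\rho^{-\s}w^p>0,\qquad Y=\int z_1^2e,\qquad X=\int t_1z_1w_{t_1}w_{z_1}.
$$
By \eqref{gradw} and \eqref{ball1},
\begin{equation}\label{X01}
X_0:=\int G^2t_1^2z_1^2=X-\cB_1,\qquad X_1:=\frac1{k(k+2)}\int G^2\tau^4=X-\frac{\cB_2}3.
\end{equation}
We multiply \eqref{eqw} in turn by $z_1^2t_1w_{t_1}$, by $z_1^2\rho w_\rho$ and by $z_1^2w$. This gives
\begin{equation}\label{poh}
\begin{gathered}
Y=X_0+2X=3X-\cB_1,\qquad3\int z_1^2w_\rho^2=(m+2)Y+M,\\
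c\int w^2=(N-2)Y-\frac{1-\theta}\theta M.
\end{gathered}
\end{equation}
By the definition of $e$, we have $2Y=kX_0+\int z_1^2w_\rho^2-M/\theta$. With the first line of \eqref{poh}, this yields
\begin{equation}\label{id1}
(N-4)Y=2k\cB_1+\frac{3-\theta}\theta M.
\end{equation}

At fixed $s$ we have $\de_\rho\tau^2=2(s-\rho)$. Integrating by parts in $\rho$ with the measure \eqref{meas}, we obtain, for every bounded function $\varphi$,
\begin{equation}\label{weight}
\int G^2\varphi(s)\,\tau^2\rho(s-\rho)=\frac{k-1}{k+2}\int G^2\varphi(s)\,\tau^4.
\end{equation}
Writing $s+\beta=(\rho+\beta)+(s-\rho)$ and using \eqref{gradw}, we deduce that
$$
c\int w^2=-\frac{2c}k\int w\,\tau w_\tau=\frac2k\int G^2\tau^2\rho(s+\beta)=2mX+2(k-1)X_1.
$$
Comparison with \eqref{poh} gives
$$
2(N-1)\cB_1-2(k-1)\cB_2=(N-4)Y-\frac{3-3\theta}\theta M.
$$
In view of \eqref{id1}, this is
\begin{equation}\label{id2}
M=(m-1)\cB_1-(k-1)\cB_2.
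\end{equation}

\medskip\noindent
\textbf{Step 2: the values of $\cE$ at $\phi_0$ and at $\theta\chi$.} Put $Q=\rho^{-\s}w^{p-1}$ and $d=m-2-\s$. Scale invariance gives $L(x\cdot\n w+cw)=0$, so $L\zeta_0=cLw=(\s-2)Q$. By \eqref{eqw} and \eqref{f}, $\de_{z_1}\zeta_0=f-z_1Q$. Hence
\begin{equation}\label{Lphi}
L\phi_0=\s z_1Q-2f.
\end{equation}
Integrating by parts, we also find
\begin{equation}\label{Qphi}
\s\int z_1Q\phi_0=(d+k)M,\qquad\s\int z_1Q\chi=-kM.
\end{equation}

We have $\de_\tau\zeta_0=-\tau(NG+x\cdot\n G)$ and $x\cdot\n s=\tau^2/\rho-(s-\rho)$. Using \eqref{fz}, and then \eqref{weight} with $\varphi=\beta'$, we get
$$
\int f\phi_0=-\frac{N-3}2k\cB_1+\frac12\int\frac{z_1^2\tau^2}\rho G^2\beta'\,x\cdot\n s=\frac k2\big(\cB_2-(N-3)\cB_1\big).
$$
Together with \eqref{Lphi}, \eqref{Qphi} and \eqref{id2}, this shows that
\begin{equation}\label{E0}
\cE(\phi_0)=k(k-2)\cB+2\int f\phi_0+(d+k)M=dM.
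\end{equation}

Next, $\tau w_\tau=-G\tau^2$ and $L(\tau w_\tau)=-2\Delta_tw$. From \eqref{fz} and \eqref{X01} we obtain
\begin{align*}
\int f\chi&=\frac k2\Big((k-2)\cB_1+\frac{k+2}3\cB_2\Big),\\
\cL(\chi)&=\int\tau^2w_\tau^2-2\int z_1^2\tau w_\tau\Delta_tw=k(k+2)X_1-k(k-2)X_0\\
&=k\Big(4X+(k-2)\cB_1-\frac{k+2}3\cB_2\Big).
\end{align*}
Therefore $\cE(\theta\chi)=k\,\Xi$, where
\begin{equation}\label{Xi}
\Xi=(k-2)(1+\theta)^2\cB_1+\Big[k-2+\frac{k+2}3\theta(2-\theta)\Big]\cB_2+4\theta^2X.
\end{equation}

\medskip\noindent
\textbf{Step 3: conclusion.} Let $\phi_\lambda=(1-\lambda)\phi_0+\lambda\theta\chi$. The function $\lambda\mapsto\cE(\phi_\lambda)$ is a quadratic polynomial, whose values at $0$ and $1$ were found in Step 2. By \eqref{Lphi} and \eqref{Qphi}, its derivative at $0$ is $-2(d+k+k\theta)M$. Thus
$$
\cE(\phi_\lambda)=(1-\lambda)^2dM-2\lambda(1-\lambda)k(1+\theta)M+\lambda^2k\,\Xi.
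$$
If $d\le0$, this is negative for small $\lambda>0$.

If $d>0$, we choose $\lambda=d/(d+k+k\theta)$ and put $M_*=M/d$. Then
$$
\cE(\phi_\lambda)=k\lambda^2\big(\Xi-k(1+\theta)^2M_*\big).
$$
We bound the three terms of \eqref{Xi}. First, \eqref{id2} and Lemma \ref{lem:B} give
$$
M\ge(m-1-3\theta)\cB_1=(d+1-\theta)\cB_1,
$$
so that $\cB_1\le M_*$. Secondly, the square bracket in \eqref{Xi} lies between $0$ and $\frac43(k-1)$. By Lemma \ref{lem:B}, the middle term is then at most $4\theta\cB_1\le4\theta M_*$. Thirdly, \eqref{id1} and $3X=Y+\cB_1$ give
\begin{align*}
3(N-4)\theta X&=(3-\theta)M+\theta(3k+m-4)\cB_1\\
&\le\big[3(N-4)-(1-\theta)(3k-6+2\theta)\big]M_*,
\end{align*}
so that $\theta X\le M_*$. Altogether,
$$
\Xi-k(1+\theta)^2M_*\le\big(8\theta-2(1+\theta)^2\big)M_*=-2(1-\theta)^2M_*<0.\qedhere
$$
\end{proof}

Fix $\phi$ as in Proposition \ref{prop:neg}. Since $|A|^2=|\mathring A|^2+|H|^2/k$, Lemmas \ref{lem:B} and \ref{lem:corr} provide a constant $c_0=c_0(N,k,\s)>0$ such that
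\begin{equation}\label{main}
I_\e(U_\e)\le I_0-c_0|A|^2\e^2+o(\e^2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th2}]
We may take $y_0=0$. Let $\eta\in C_c^\infty(\Omega)$ be equal to $1$ near $0$. We use the test function $\e^{-c}\eta(y)U_\e(y/\e)$. By \eqref{gradu} and \eqref{est1}, the cut-off changes the Dirichlet integral by $O(\e^{N-2})$ and the weighted $L^p$ integral by $O(\e^{N-\s})$. The potential contributes
$$
\e^2\int h(\e y)\,\eta(\e y)^2U_\e^2\,dy.
$$
For $N\ge5$ this equals $\e^2h(0)\int w^2+o(\e^2)$, by dominated convergence. By \eqref{main} and \eqref{quot}, we get $\mu_h(\Omega,\G)<S$ under the hypothesis of the theorem, with $C_{N,k,\s}=2c_0/\int w^2$.

For $N=4$, we take $\eta$ supported where $h<h(0)/2$. The potential term is then at most $-C^{-1}\e^2|\log\e|$, while all other terms are $O(\e^2)$. Again $\mu_h(\Omega,\G)<S$. In both cases Proposition \ref{prop:ex} provides the minimizer.
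\end{proof}

\section{Existence of minimizers in dimension three}\label{s:three}

In this section $N=3$ and $k=1$, so that $K=|A|^2$ is the square of the curvature. For $1<\s<2$, we define the \emph{mass} of $\G$ at $0$ by
$$
\mathbf m:=\int_0^\infty R^{2\s-6}\Big(\int_{\de B_R}(\rho_\G^{-\s}-\rho^{-\s})\Big)dR,
$$
where $\rho$ is, as before, the distance to the tangent line. By Lemma \ref{lem:vol}, the inner integral is $O(R^{4-\s})$ as $R\to0$. Since $\s>1$ and $\cW^\G\in L^1(\R^3)$, the outer integral converges absolutely.

\begin{proposition}\label{prop:exp3}
For $1<\s<2$, as $\e\to0$,
$$
I_\e(u_\e)=I_0-\frac{\ell^p}p(2\e)^{3-\s}\,\mathbf m+o(\e^{3-\s}).
$$
\end{proposition}

\begin{proof}
The function $U=(2/\jx^2)^{1/2}$ satisfies $-\Delta U=\frac34U^5$ and $U^2\rho s=1$. We have $u_\e=U\,g(s^{\G_\e})$, and hence
$$
\int|\n u_\e|^2dy=\int\Big(U^2|\n g(s^{\G_\e})|^2+\tfrac34U^6g(s^{\G_\e})^2\Big)dy.
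$$
Moreover,
$$
\rho_{\G_\e}^2|\n s^{\G_\e}|^2=|y-s^{\G_\e}\n\rho_{\G_\e}|^2=(s^2-1)^{\G_\e}-2s^{\G_\e}\omega_{\G_\e}.
$$
Since $\rho^{-\s}w^p=U^6s^\s g^p$ and $U^6s^\s=2^{3-\s}\cW$, it follows that
$$
I_\e(u_\e)=\int\big(\Phi_0^{\G_\e}+\Phi_1^{\G_\e}\omega_{\G_\e}\big)dy-\frac{2^{3-\s}\ell^p}p\int\cW^{\G_\e}dy,
$$
where
$$
\Phi_0=U^6\Big[\tfrac12s^2(s^2-1)g'^2+\tfrac38g^2-\tfrac1ps^\s(g^p-\ell^p)\Big],\qquad\Phi_1=-U^6s^3g'^2.
$$
The same formula, written for the tangent line, gives $I_0$. By Lemma \ref{lem:g} and $\s>1$,
$$
|\Phi_0|+\jx|\Phi_1|\le CU^6s^{2\s-2}\le C\jx^{\s-2}\cW.
$$
Corollary \ref{cor:vol} with $\delta=2-\s$, together with \eqref{Wsphere}, shows that the first integral differs from its flat value by $o(\e^{3-\s})$. Finally,
$$
\int\cW^{\G_\e}dy-\int\cW\,dx=\e^{3-\s}\int_0^\infty(\e^2+R^2)^{\s-3}\Big(\int_{\de B_R}(\rho_\G^{-\s}-\rho^{-\s})\Big)dR.
$$
The last integral tends to $\mathbf m$ by dominated convergence.
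\end{proof}

\begin{theorem}[Positive mass]\label{th:mass}
Let $1<\s<2$. Then $\mathbf m\ge0$, with equality only if $\G$ is a straight line.
\end{theorem}

\begin{proof}
\textbf{Step 1: inversion.} For $\xi=(\xi_1,\xi')\in\R\times\R^2$ with $\xi\ne0$, and for $\lambda,R>0$, let
$$
\tilde\rho(\xi)=|\xi|^2\rho_\G\Big(\frac\xi{|\xi|^2}\Big),\qquad
V_R(\lambda)=\big|\{\tilde\rho<\lambda\}\cap B_R\big|-\big|\{|\xi'|<\lambda\}\cap B_R\big|.
$$
The change of variables $y=\xi/|\xi|^2$ and the layer cake formula give
$$
\mathbf m=\lim_{R\to\infty}\int_{B_R}\big(\tilde\rho^{-\s}-|\xi'|^{-\s}\big)d\xi
=\lim_{R\to\infty}\s\int_0^\infty\lambda^{-\s-1}V_R(\lambda)\,d\lambda.
$$
By Lemma \ref{lem:vol}, for $R'>R>1/r$,
$$
|V_{R'}(\lambda)-V_R(\lambda)|\le C\int_{\{|\xi'|<\lambda,\ |\xi|>R\}}|\xi|^{-2}d\xi.
$$
So the limit $V(\lambda)=\lim_{R\to\infty}V_R(\lambda)$ exists. The integral of the right side against $\s\lambda^{-\s-1}d\lambda$ is $C\int_{|\xi|>R}|\xi'|^{-\s}|\xi|^{-2}d\xi$, which is finite because $1<\s<2$. By dominated convergence,
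\begin{equation}\label{layer}
\mathbf m=\s\int_0^\infty\lambda^{-\s-1}V(\lambda)\,d\lambda.
\end{equation}

\medskip\noindent
\textbf{Step 2: each sublevel set of $\tilde\rho$ contains a Euclidean tube.} Fix $\lambda>0$ and set
$$
\Sigma=\Big\{P\in\R^3:\frac P{\lambda^2+|P|^2}\in\G\Big\},\qquad
T=\{\xi:\operatorname{dist}(\xi,\Sigma)<\lambda\}.
$$
Note that $0\in\Sigma$. Let $P\in\Sigma$ and $|\xi-P|<\lambda$ with $\xi\neq0$, and put $a=|\xi|^2/(\lambda^2+|P|^2)$. Since $2\xi\cdot P>|\xi|^2+|P|^2-\lambda^2$, we have
$$
\tilde\rho(\xi)^2\le|\xi-aP|^2<\lambda^2(2a-a^2)\le\lambda^2.
$$
Thus $T\setminus\{0\}\subset\{\tilde\rho<\lambda\}$.

\medskip\noindent
\textbf{Step 3: $\Sigma$ meets every plane $\{\xi_1=t\}$.} A point $y$ with $0<|y|\le\frac1{2\lambda}$ has the preimages
$$
P_\pm(y)=\frac{1\pm\sqrt{1-4\lambda^2|y|^2}}{2|y|^2}\,y
$$
under the map $P\mapsto P/(\lambda^2+|P|^2)$. They coincide when $|y|=\frac1{2\lambda}$, and $P_-(y)\to0$ as $y\to0$. Let $y$ tend to $0$ along $\G$ from one side or the other. Then the first coordinate of $P_+(y)$ tends to $+\infty$ or to $-\infty$, respectively. Its other two coordinates stay bounded, because $|y'|=O(|y|^2)$.

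Consider the component of $\G$ through $0$. If it lies in $B_{1/(2\lambda)}$, it is a closed curve, and we lift it, with $0$ removed, by $P_+$. Otherwise, we follow it from $0$ in each direction until it first reaches $\de B_{1/(2\lambda)}$. We lift each of these two arcs by $P_+$, and then run through it backwards with $P_-$. The two paths so obtained meet at $0$.

In both cases, $\Sigma$ contains a continuous path along which $\xi_1$ goes from $-\infty$ to $+\infty$ while $\xi'$ stays bounded.

\medskip\noindent
\textbf{Step 4: conclusion.} By Step 3, each slice $T_t=T\cap\{\xi_1=t\}$ contains an open disc of radius $\lambda$. All these discs lie in a fixed cylinder $\{|\xi'|<C_\lambda\}$. With $R_*=(R^2-C_\lambda^2)^{1/2}$, Step 2 gives
$$
V_R(\lambda)\ge\int_{-R_*}^{R_*}\big(|T_t\cap B_R|-\pi\lambda^2\big)dt-2\pi\lambda^2(R-R_*).
$$
The integrand is nonnegative and $R-R_*\to0$. By monotone convergence,
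$$
V(\lambda)\ge\int_\R\big(|T_t|-\pi\lambda^2\big)dt\ge0.
$$
Hence $\mathbf m\ge0$, by \eqref{layer}.

Suppose that $V(\lambda)=0$. As $T$ is open, $|T_t|$ is lower semicontinuous in $t$, so $|T_t|=\pi\lambda^2$ for every $t$. The open set $T_t$ is then exactly one disc, with centre $(t,\alpha(t))$, and $\Sigma$ is the graph of $\alpha$. The ball of radius $\lambda$ about $(t,\alpha(t))$ lies in $T$. Therefore
$$
|\alpha(t)-\alpha(t')|\le\lambda-\sqrt{\lambda^2-(t-t')^2}\qquad\text{for }|t-t'|<\lambda.
$$
It follows that $\alpha'\equiv0$. Since $0\in\Sigma$, the set $\Sigma$ is the $\xi_1$-axis. This means that $\G$ coincides with its tangent line in $B_{1/(2\lambda)}$. If $\mathbf m=0$, this holds for almost every $\lambda$, and $\G$ is a line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We return to general $N$ and $k$, and we may assume $\mu(\G)>0$. Suppose first that $A\equiv0$ on $\G$. Then every component of $\G$ is a $k$-plane, and there are at least two components. Taking one of them to be $\{z=0\}$, we have $\rho_\G\le\rho$, with strict inequality on a nonempty open set. Testing with $w$ gives $\mu(\G)<S$.

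Otherwise, we place the origin at a point where $A\ne0$. There are three cases.
\begin{itemize}
\item If $N>2+\s$, then \eqref{main} gives $I_\e(U_\e)\le I_0-C^{-1}\e^2$ for small $\e$.
\item If $N=3$ and $\s=1$, then $\beta\equiv1$ and $b_2=0$. As $G\ge C^{-1}\jx^{-3}$, we have $\int_{B_R}b_1\ge C^{-1}\log R$ for large $R$. Lemma \ref{lem:exp} gives $I_\e(u_\e)\le I_0-C^{-1}\e^2|\log\e|$.
\item If $N=3$ and $\s>1$, then Proposition \ref{prop:exp3} and Theorem \ref{th:mass} give $I_\e(u_\e)\le I_0-C^{-1}\e^{3-\s}$.
\end{itemize}
In each case the weighted $L^p$ integral is $\Lambda+o(\e)$. So \eqref{quot} shows that $\mu(\G)=\mu(\G_\e)<S$. The assertion for compact $\G$ follows from Proposition \ref{prop:ex}.
\end{proof}

\section{Appendix: compactness below the flat constant}

The following fact is standard, and for bounded domains it is contained in \cite{FT,T}. We include a proof which also covers $\R^N$.

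\begin{proposition}\label{prop:ex}
Let $\G$ be compact, and let $\mu$ denote either $\mu(\G)$ or $\mu_h(\Omega,\G)$. Then $\mu>0$. If $\mu<S$, then $\mu$ has a positive minimizer.
\end{proposition}

\begin{proof}
Write $\|u\|^p=\int\rho_\G^{-\s}|u|^p$, and let $\delta>0$. Choose smooth functions $\eta_0,\dots,\eta_n$ with $\sum\eta_j^2=1$ on $\R^N$, as follows. The function $\eta_0$ is supported outside a large ball, where $\rho_\G(y)/|y|$ is close to $1$. The function $\eta_1$ has compact support disjoint from $\G$. Each of the others is supported in the image of a small chart of the form $F$, which is nearly an isometry.

For $j\ne1$, inequality \eqref{HS} then gives $(1-\delta)S\|\eta_ju\|^2\le\int|\n(\eta_ju)|^2$. For $j=0$ we use here that $|x|\ge|z|$. We also have $\|u\|^2\le\sum\|\eta_ju\|^2$ and $\sum|\n(\eta_ju)|^2=|\n u|^2+u^2\sum|\n\eta_j|^2$. Hence, for some $R=R_\delta$,
\begin{equation}\label{almost}
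(1-\delta)S\|u\|^2\le\int_{\R^N}|\n u|^2dy+C_\delta\|u\|_{L^p(B_R)}^2,\qquad u\in\cD^{1,2}(\R^N).
\end{equation}
With the Sobolev inequality and coercivity, this shows that $\mu>0$.

Let $(u_i)$ be a minimizing sequence with $u_i\ge0$ and $\|u_i\|=1$. Along a subsequence, $u_i$ converges to some $u$ weakly and almost everywhere. It also converges in $L^p_{loc}$, because $p<\frac{2N}{N-2}$. Put $\alpha=\|u\|^p\in[0,1]$. By the Brezis-Lieb lemma \cite{BL}, $\|u_i-u\|^p\to1-\alpha$. We apply \eqref{almost} to $u_i-u$ and let $\delta\to0$. With $h=0$ in the case of $\mu(\G)$, we get
$$
\mu=\int(|\n u|^2+hu^2)+\lim_{i\to\infty}\int|\n(u_i-u)|^2\ge\mu\alpha^{2/p}+S(1-\alpha)^{2/p}\ge\mu\alpha+S(1-\alpha).
$$
Since $\mu<S$, this forces $\alpha=1$, and $u$ is a minimizer. It is positive by the strong maximum principle.
\end{proof}

\end{document}
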